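\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{Optimal linear bounds for normal coverings of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any of the groups $SL_n(q)$, $SU_n(q)$, $Sp_{2n}(q)$ with $q$ odd, $\Omega^{\pm}_{2n}(q)$, and let $d$ be the dimension of its natural module. We show that the least number of conjugacy classes of proper subgroups covering $G$ lies between $(1/8-o(1))d$ and $d/2+4$, uniformly in $q$, and that the constants $1/8$ and $1/2$ are best possible. As a consequence we determine the families of finite simple groups which can be covered by a bounded number of classes.
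\end{abstract}
\maketitle

\section{Introduction}

The conjugates of one proper subgroup never exhaust a finite group, so it is natural to ask how many subgroups are needed. A set $\{H_1,\dots,H_k\}$ of proper subgroups of $G$ is a {\it normal covering}, with {\it components} $H_i$, if
$$G=\bigcup_{i=1}^k\bigcup_{g\in G}H_i^g.$$
The least such $k$ is the {\it normal covering number} $\gamma(G)$. It is always attained with maximal components.

Bubboloni, Lucido and Weigel \cite{blw} proved that $\gamma(G)\geq 3$ when $n\geq5$ and $G$ is $SU_n(q)$ with $n\neq6$, $\Omega^{\pm}_{2n}(q)$, or, for odd $q$, $Sp_{2n}(q)$ or $\Omega_{2n+1}(q)$. In contrast, $\gamma(Sp_{2n}(2^f))=2$ by a theorem of Dye \cite{dye}. Bubboloni, Spiga and Weigel \cite{bsw} later classified the simple groups with $\gamma=2$. They conjectured \cite[\S1.1]{bsw} that a bound on $\gamma$ bounds the order or the Lie rank of a simple group other than $Sp_{2n}(2^f)$. Linear growth is known for the alternating groups \cite{bps,em}, and for the linear groups, where Britnell and Mar\'oti \cite{bm} obtained $n/\pi^2<\gamma(SL_n(q))\leq (n+1)/2$. For the other classical groups we know of no earlier lower bound that grows with $n$. The following theorem gathers Propositions \ref{sp}, \ref{su}, \ref{odd}, \ref{plus} and \ref{minus}.

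\begin{mainthm}
Let $n\geq5$, let $G$ be any of the groups $SL_n(q)$, $SU_n(q)$, $Sp_{2n}(q)$ with $q$ odd, $\Omega_{2n}^{\pm}(q)$, and let $d$ be the dimension of its natural module. Then
$$\frac d8-O(d^{3/4})\ \leq\ \gamma(G)=\gamma(G/Z(G))\ \leq\ \frac d2+4,$$
with an absolute implied constant, and both $1/8$ and $1/2$ are best possible. More precisely:
\begin{itemize}
\item[i)] as $n\to\infty$, with $q$ fixed or varying arbitrarily, the lower and upper limits of $\gamma(G)/n$ are as in Table \ref{limits};
\item[ii)] for all sufficiently large primes $n$ we have $\gamma(SU_n(q))=\gamma(\Omega^+_{2n}(q))=(n+1)/2$, and $\gamma(Sp_{2n}(q))=(n+3)/2$ if $(q,2n)=1$.
\end{itemize}
In the remaining family, $\gamma(\Omega_{2n+1}(q))=3$ for all $n\geq5$ and odd $q$.
\end{mainthm}

\begin{table}[ht]
\caption{Limits of $\gamma(G)/n$}\label{limits}
\begin{tabular}{|c|c|c|}
\hline
$G$ & $\liminf$ & $\limsup$\\
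\hline\hline
$SL_n(q)$ & $1/6$ & $1/2$ (see \cite{bm})\\ \hline
$SU_n(q)$ & in $[1/6,1/4]$ & $1/2$\\ \hline
$Sp_{2n}(q)$, $q$ odd & $1/4$ & $1/2$\\ \hline
$\Omega^+_{2n}(q)$ & in $[1/4,1/2]$ & $1/2$\\ \hline
$\Omega^-_{2n}(q)$ & in $[1/3,1/2]$ & in $[1/2,1]$\\ \hline
\end{tabular}
\end{table}

The first row closes the gap $1/\pi^2\leq\liminf\leq1/6$ left in \cite{bm}. We do not determine the four entries given as intervals, and for small $n$ our lower bounds add nothing to \cite{blw,bsw}.

The conjecture above, as worded in the arXiv version of \cite{bsw}, fails for $\Omega_{2n+1}(q)$ with $q$ odd. It becomes true once these groups are added. Recall that $Sp_{2n}(2^f)\cong\Omega_{2n+1}(2^f)$.

\begin{cor}
The function $\gamma$ is bounded on a family of non-abelian finite simple groups if and only if there is a constant $c$ such that each member has order at most $c$, or is of Lie type and rank at most $c$, or is isomorphic to some $\Omega_{2n+1}(q)$.
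\end{cor}
\begin{proof}
Necessity follows from the Main Theorem, the linear lower bound for alternating groups \cite{bps} and the classification of the finite simple groups. Conversely, an element of a simple group of Lie type lies in a maximal parabolic subgroup or in a maximal torus, and the number of classes of these is bounded in terms of the rank. Finally $\gamma(\Omega_{2n+1}(q))\leq3$ for $n\geq5$, by \cite{dye} and Proposition \ref{odd}.
\end{proof}

The idea of testing a covering on elements with three constituents is taken from \cite{bm}. The translation into a problem on sum-free sets with a coprimality condition is due to Eberhard and Mellon \cite{em}, who used it for symmetric and alternating groups. The optimal constant for $Sp_{2n}(q)$ needs two further ingredients: non-semisimple test elements, and a new additive inequality (Theorem \ref{additive}).

\section{Preliminary facts}

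Let $q=p^f$ and $n\geq5$. Except in Section \ref{s:odd}, $G$ is one of the groups in Table \ref{limits}. Its natural module $V$ has dimension $d$ over $F$, where $F=\F_{q^2}$ in the unitary case and $F=\F_q$ otherwise. Implied constants are absolute, ``large'' means larger than an absolute constant, and $\varphi$ is Euler's function. As $G$ is perfect, its maximal subgroups contain $Z(G)$, and so $\gamma(G)=\gamma(G/Z(G))$.

We use Aschbacher's theorem \cite{a} in the form given in \cite{kl}: for large $n$, every maximal subgroup of $G$ lies in one of the classes $\C_1,\dots,\C_8,\mathcal S$.

The {\it size} of a non-degenerate subspace is its dimension in the linear and unitary cases, and half its dimension otherwise. Thus $V$ has size $n$. In the linear case all subspaces count as non-degenerate, $\perp$ means $\oplus$, and all invertible maps count as isometries. We write $N_k$ (or $N_k^{\pm}$, according to the type) for the stabilizer of a non-degenerate subspace of size $k$, and $P_k$ for that of a totally singular subspace of dimension $k$. Each symbol denotes one conjugacy class, except that $\Omega^+_{2n}(q)$ has two classes $P_n$.

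We recall the structure of isometries \cite{wall}. If $g$ is symplectic or orthogonal, then $V$ is the orthogonal sum of the generalized eigenspaces $V_{\pm1}$ and of non-degenerate $g$-invariant {\it blocks} of the following two kinds, each of size $am$.
\begin{itemize}
\item A block $(a,m)^+$ is the sum of two dual totally singular cyclic modules. Their minimal polynomials are the $m$-th powers of two distinct irreducible polynomials of degree $a$. Here $g$ acts as an element of $GL_m(q^a)$, and it fixes totally singular subspaces of dimension $ja$ for all $j\leq m$.
\item A block $(a,m)^-$ is cyclic with minimal polynomial $h^m$, where $h$ is irreducible and self-dual of degree $2a$. Here $g$ acts as an element of $GU_m(q^a)$. The invariant subspaces are the $\ker h(g)^j$, and they are totally singular exactly when $j\leq m/2$.
\end{itemize}
An orthogonal block has minus type exactly when it is $(a,m)^-$ with $m$ odd. The unitary case is the same, except that there are no summands $V_{\pm1}$ and all degrees and dimensions above are halved; moreover $a$ is even for the sign $+$ and odd for the sign $-$. In the linear case we only need irreducible summands, which we regard as blocks $(a,1)$ without sign.

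Blocks with $m=1$ are called {\it simple}. They come from the cyclic tori $T\leq\overline F^{\,\times}$ of Table \ref{tori}, which act on a non-degenerate space $U$ of size $x$. The element $\lambda\in T$ acts as an isometry $t_\lambda$ with eigenvalues $\lambda^e$, $e\in\Delta$, and $U$ is a simple block when these are distinct. For large $x$ this holds for most $\lambda$, as the count in the next proof shows. So the large blocks used below can be chosen with pairwise coprime characteristic polynomials.

\begin{table}[ht]
\caption{Simple blocks of size $x$}\label{tori}
\begin{tabular}{|c|c|c|}
\hline
case & $|T|$ & $\Delta$ \ $(0\leq i<x)$\\
\hline\hline
linear & $q^x-1$ & $q^i$\\ \hline
unitary & $q^x-(-1)^x$ & $(-q)^i$\\ \hline
symplectic or orthogonal, sign $+$ & $q^x-1$ & $\pm q^i$\\ \hline
symplectic or orthogonal, sign $-$ & $q^x+1$ & $\pm q^i$\\ \hline
\end{tabular}
\end{table}

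\begin{lemma}\label{over}
Let $n$ be large and $V=U\perp U'$, where $U$ has size $x\geq n^{3/4}$ and carries a torus $T$ as above. Let $g'$ be an isometry of $U'$, with no eigenvalue $\pm1$ in the orthogonal case. Then there is $\lambda\in T$ such that $g=t_\lambda\oplus g'$ lies in $G$, the space $U$ is a simple block sharing no eigenvalue with $U'$, and every maximal subgroup $M$ of $G$ containing $g$ satisfies one of the following:
\begin{itemize}
\item[i)] $M\in\C_1$;
\item[ii)] $M\in\C_2$ and $g$ fixes a subspace on which $\lambda$ is an eigenvalue, and which is non-degenerate of size $n/t$ for some integer $t\geq2$, or totally singular of dimension $d/2$;
\item[iii)] $M\in\C_3$ normalizes a field $E\subset \mathrm{End}_F(V)$ of prime degree $r$ over $F$, and $g$ centralizes $E$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $K=q^{n^{2/3}}$. The $2fx$ numbers $\pm p^j$, $0\leq j<fx$, are distinct modulo $|T|$. They form a group $\Sigma$ of automorphisms of $T$, which has $\Delta$ as a subgroup. Call $\lambda$ {\it bad} if one of the following elements has order at most $K$:
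\begin{itemize}
\item $\lambda^\sigma/\mu$, where $\sigma\in\Sigma$ and $\mu$ is an eigenvalue of $g'$;
\item $\lambda^{\sigma-1}$, where $1\neq\sigma\in\Sigma$.
\end{itemize}
At most $K^2$ elements of $\overline F^{\,\times}$ have order at most $K$. If $\sigma\neq1$, one of $\sigma^{\pm1}$ is $\pm p^j$ with $j\leq fx/2$, so $\sigma$ fixes at most $q^{x/2}+1$ elements of $T$. Hence at most $2fxK^2(d+q^{x/2}+1)$ elements are bad.

The determinant, in the linear and unitary cases, and the spinor norm, in the orthogonal case with $q$ odd, take all their possible values on $T$. So the $\lambda$ with $g\in G$ form a coset of a subgroup of index at most $q+1$. Since $x\geq n^{3/4}$, for large $n$ this coset contains an element $\lambda$ which is not bad. For this $\lambda$ and all $1\leq k\leq K$:
\begin{equation}\label{generic}
\begin{array}{l}
\text{the eigenvalues $\lambda^{ke}$ of $g^k$, for $e\in\Delta$, have multiplicity one;}\\
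\text{if $\sigma\in\Sigma\setminus\Delta$, then $\lambda^{k\sigma}$ is not an eigenvalue of $g^k$.}
\end{array}
\end{equation}
We now go through the classes other than $\C_1$.

\smallskip\noindent $\C_2$. \ By Landau's theorem \cite{landau}, element orders in $Sym(d)$ are at most $\exp O(\sqrt{d\log d})\leq K$. So some $g^k$ with $k\leq K$ fixes every summand of the decomposition preserved by $M$. Over $\overline F$, the $\lambda^k$-eigenspace of $g^k$ is a line, and so it lies in one summand. As $g$ fixes this line, it fixes that summand. This gives ii).

\smallskip\noindent $\C_3$. \ The element $g^r$ centralizes $E$. By \eqref{generic}, $E$ preserves each eigenline of $g$ in $U\otimes\overline F$, and so it commutes with $g$ on $U$. For $y\in E$, the element $g^{-1}yg-y$ of the field $E$ therefore kills $U$ and must be zero. This gives iii).

\smallskip\noindent $\C_4$, $\C_7$. \ A power of $g$, with exponent at most $\lfloor\log_2d\rfloor!$, has the form $g_1\otimes g_2$, where $g_1$ acts on a space of dimension between $2$ and $\sqrt d$. The order of $g_1$ is at most $|F|^{\sqrt d}$. So some $g^k$ with $k\leq K$ has only multiple eigenvalues, contrary to \eqref{generic}.

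\smallskip\noindent $\C_5$, $\C_8$. \ Let $k=|F|-1$. If $M\in\C_5$, then $g^k$ is defined over a proper subfield $F_0$, so its spectrum is invariant under raising to the power $\sigma=|F_0|$. The class $\C_8$ occurs only in the linear case. There $g^k$ preserves a non-degenerate bilinear or hermitian form, so its spectrum is invariant under $\sigma=-1$ or $\sigma=-\sqrt q$. In each case $\sigma\in\Sigma\setminus\Delta$, contrary to \eqref{generic}.

\smallskip\noindent $\C_6$, $\mathcal S$. \ It suffices to show that element orders in $M/Z(G)$ are at most $K$, since no $g^k$ with $k\leq K$ is scalar. In $\C_6$ we have $|M/Z(G)|\leq d^{O(\log d)}$ by \cite[\S4.6]{kl}.

Let $M\in\mathcal S$ and let $S$ be the socle of $M/Z(G)$. Sporadic groups have bounded order. If $S=Alt(m)$, then $m\leq d+2$ by \cite[Proposition 5.3.7]{kl}, and Landau's theorem applies. Let $S$ be of Lie type and rank $\rho$ over $\F_s$. It has a faithful projective representation of degree $O(\rho)$ over a field of order at most $s^3$, and $|Out(S)|\leq s^{O(\rho)}$. So element orders in $Aut(S)$ are at most $s^{O(\rho)}$.

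If $p\nmid s$, the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{kl} give $s^\rho\leq d^{O(1)}$. Suppose $p\mid s$. The representation is absolutely irreducible and is not realized over a proper subfield of $F$, so $s\leq|F|^{\log_2d}$ by \cite[Proposition 5.4.6, Remark 5.4.7]{kl}. By the definition of $\mathcal S$, the module $V$ is not a twist of the natural module of $S$, so $\rho=O(\sqrt d)$ by \cite[Proposition 5.4.11]{kl}. Thus $s^{O(\rho)}\leq q^{O(\sqrt d\log d)}\leq K$.
\end{proof}

\begin{lemma}\label{field}
Let $V$ be a sum of blocks $(a_i,m_i)^{\delta_i}$ of $g$ with pairwise coprime characteristic polynomials, and suppose that Lemma \ref{over} iii) holds. Then either $r$ divides every $a_i$, or $r=2$, $G$ is symplectic or orthogonal, and $\delta_i=(-1)^{a_i}$ for all $i$.
\end{lemma}
\begin{proof}
The field $E$ acts on each primary component of $g$. Such a component is cyclic, with endomorphism ring $F[X]/(h^m)$, so $E$ embeds in $F[X]/(h)$ and $r\mid\deg h$. As $r$ is odd in the unitary case, it remains to consider $r=2$ with $G$ symplectic or orthogonal. Then $a_i$ is even whenever $\delta_i=+$. The adjoint involution of the form preserves $E$, and for a block $(a,m)^-$ it induces $y\mapsto y^{q^a}$ on $F[X]/(h)=\F_{q^{2a}}$. So the $a_i$ with $\delta_i=-$ are all even if it is trivial on $E$, and all odd otherwise.
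\end{proof}

Next we attach labels to subspaces. Let $\Gamma=\Z_n$ in the linear, unitary and symplectic cases, and
$$\Gamma=(\Z\times\{\pm\})/\langle(n,\epsilon)\rangle\quad\text{ for } G=\Omega_{2n}^\epsilon(q).$$
The {\it label} of a non-degenerate subspace of integral size is the element of $\Gamma$ given by its size, together with its type in the orthogonal case. The label of a totally singular subspace $W$ is that of a hyperbolic space of dimension $2\dim W$. Labels add in orthogonal sums, and $V$ has label $0$. The stabilizer of a subspace with label $y$ is said to {\it carry} $y$ and $-y$. Thus a class of maximal subgroups carries at most two labels.

Fix a normal covering with $\gamma(G)$ maximal components. Let $Y$ be the set of elements of $\Gamma$ which are carried by no component, and whose size $k\in[0,n)$ is such that $k$ and $n-k$ are at least $n^{3/4}$ and do not divide $n$. Then $Y=-Y$ and
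\begin{equation}\label{count}
\gamma(G)\geq\tfrac12(|\Gamma|-|Y|)-O(n^{3/4}).
\end{equation}

\begin{lemma}\label{labels}
If $n$ is large and $G$ is not symplectic, then no pair or triple of elements of $Y$ with sum $0$ generates $\Gamma$. Repetitions are allowed.
\end{lemma}
\begin{proof}
Suppose that $(y_i)$ is such a generating pair or triple. Replacing each $y_i$ by $-y_i$ if necessary, we may assume that the sizes add up to $n$. Take $g\in G$ with simple blocks having labels $y_i$ and pairwise coprime characteristic polynomials, the last block being chosen by Lemma \ref{over}. Let $M$ be a conjugate of a component containing $g$.

The blocks do not all have sign $+$, for otherwise the $y_i$ would lie in a subgroup of index $2$. An invariant non-degenerate subspace is a sum of blocks, and an invariant totally singular subspace is a sum of halves of blocks of sign $+$. So every non-zero proper subspace of either kind has label $\pm y_i$ for some $i$, and no totally singular one has dimension $d/2$. Also $g$ fixes no $1$-space. By the definition of $Y$, this excludes cases i) and ii) of Lemma \ref{over}.

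In case iii), Lemma \ref{field} puts the $y_i$ in the kernel of a non-trivial homomorphism of $\Gamma$, namely the size modulo $r$ or the map $(k,\delta)\mapsto(-1)^k\delta$. This is a contradiction.
\end{proof}

Finally we quote a result of Eberhard and Mellon.

\begin{lemma}\cite[\S5]{em}\label{em}
If $X\subseteq\Z_m$ contains no $x,y,x+y$ with $\gcd(x,y,m)=1$, then $|X|\leq2m/3$.
\end{lemma}

\section{Sums in cyclic groups}

A triple $(x,y,z)$ in $\Z_m$ is {\it admissible} if $x+y+z=0$ and $\gcd(x,y,z,m)$ divides $2$. A triple $(A,B,C)$ of subsets is {\it free} if $A\times B\times C$ contains no admissible triple. A subset $A$ is {\it symmetric} if $A=-A$.

\begin{thm}\label{additive}
If $(A,B,C)$ is a free triple of symmetric subsets of $\Z_m$, then
$$|A|+|B|+|C|+|A\cap B\cap C|\leq2m.$$
In particular, a symmetric set containing no admissible triple has at most $m/2$ elements.
\end{thm}

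For odd $m$ and symmetric $X$, this improves the constant of Lemma \ref{em} to $1/2$.

Replace $A,B,C$ by the sets of elements lying in at least one, two and three of them. This preserves freeness, symmetry and the left-hand side. So for each $m$ it is enough to treat {\it nested} triples $A\supseteq B\supseteq C$, for which the claim is $|A|+|B|+2|C|\leq2m$.

\begin{lemma}\label{sixty}
Theorem \ref{additive} holds for $m=60$.
\end{lemma}
\begin{proof}
Let the triple be nested, with $C\neq\varnothing$. Let $w(x)$ be half the number of sets among $A,B$ which do not contain $x$, and extend $w$ additively to subsets. Then $w$ is symmetric and vanishes on $C$, and we must show that $w(\Z_{60})\geq|C|$.

Let $S(x)$ be the set of those of $3,4,5$ which divide $x$. If $z\in C$ and $S(x)\cap S(z)=\varnothing$, then $(x,-x-z,z)$ is admissible. Freeness and symmetry then give
\begin{equation}\label{edge}
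w(x)+w(x+z)\geq1 .
\end{equation}
For fixed $z$, the set of these $x$ is invariant under translation by $z$. Summing over it, we get $w(\Z_{60})\geq12$ in all cases, and
\begin{equation}\label{single}
w(\Z_{60})\geq30,\ 20,\ 24\quad\text{ if }S(z)=\varnothing,\ \{3\},\ \{5\}\text{ respectively.}
\end{equation}
If $S(z)=\varnothing$ for some $z\in C$, then $C\cap(C+z)=\varnothing$ by \eqref{edge}, so $|C|\leq30$ and we are done. Assume that there is no such $z$.

Write $\Z_{60}=\Z_3\times\Z_{20}$, and let $C_i$ and $w_i$ be the restrictions of $C$ and $w$ to $\{i\}\times\Z_{20}$. Then $C_2=-C_1$, and $C_1$ lies in the set $D=4\Z_{20}\cup5\Z_{20}$, which has $8$ elements. Put $s=|C_1|$, so that $|C|=|C_0|+2s$. If $s=0$, then either $C_0\subseteq D$ and $|C|\leq8$, or $w(\Z_{60})\geq20\geq|C|$ by \eqref{single}. So let $s\geq1$.

For $y\in C_1$, let $W$ be the set of $u\in\Z_{20}$ such that neither $4$ nor $5$ divides both $u$ and $y$, and let $W'$ be its complement. We have $W+y=W$, and $w_0(u)+w_1(u+y)\geq1$ for $u\in W$ by \eqref{edge}. Hence $w_0(W)+w_1(W)\geq|W|$ and $w_1(W)\geq|C_0\cap W|$, which give
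$$w(\Z_{60})=w_0(\Z_{20})+2w_1(\Z_{20})\geq|W|+|C_0\cap W|+2w_1(W').$$
Since $|C|\leq|C_0\cap W|+20-|W|+2s$, it is enough to find $y$ with
\begin{equation}\label{enough}
s\leq|W|-10+w_1(W').
\end{equation}
Now $|W|$ equals $12$ for $y=0$, equals $15$ for $0\neq y\in4\Z_{20}$, and equals $16$ for $0\neq y\in5\Z_{20}$. Choose $y$ with $|W|$ as large as possible. In the first case $s=1$, in the second $s\leq5$, and in the third \eqref{enough} holds if $s\leq6$. We are left with $s\in\{7,8\}$ and $W'=5\Z_{20}$.

Let $s=7$. If $C_0\subseteq D$, then $|C|\leq22$, and \eqref{single} applies to $z=(1,y)$. Otherwise $C_0$ contains $\pm u$ for some $u\notin D$. Only one element of $4\Z_{20}$ can be missing from $C_1$. So for a suitable sign there is $v\in C_1\cap4\Z_{20}$ with $\pm u+v\in5\Z_{20}$. By \eqref{edge} we have $w_1(\pm u+v)=1$, and \eqref{enough} holds.

Let $s=8$. Then $C$ contains every $z$ with $S(z)=\{4\}$ or $\{5\}$. Each of the $36$ elements $x\in\Z_{60}$ divisible by neither $4$ nor $5$ is a sum of one element of each kind, so $w(x)=1$ by \eqref{edge}. As $|C|\leq20+16$, the proof is complete.
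\end{proof}

The remaining step is a compression along fibres, a familiar device in additive combinatorics (see for instance \cite{bl}).

\begin{proof}[Proof of Theorem \ref{additive}]
Preimages of a free triple under $\Z_{60m}\to\Z_m$ form a free triple. So we may assume that $60\mid m$, and we use induction on such $m$, starting from Lemma \ref{sixty}. Let $(A,B,C)$ be nested.

Consider a projection $\Z_m\to\Z_{m'}$, where $m=tm'$, $t>1$ and $60\mid m'$. For $u\in\Z_{m'}$, let $a(u)\geq b(u)\geq c(u)$ be the numbers of elements of $A,B,C$ over $u$. Put $A_i=\{u:a(u)>i\}$ and define $B_j$ and $C_k$ in the same way. These sets are symmetric.

Suppose that we have a list of $t$ triples $(i,j,k)$, in which $i$ and $j$ each run through $0,\dots,t-1$, such that every $(A_i,B_j,C_k)$ is free. Adding the $t$ inequalities given by induction, we obtain
$$|A|+|B|+\sum_u\eta(u)\leq2m.$$
Here $\eta(u)$ is the number of listed triples with $k<c(u)$, plus the number with $i<a(u)$, $j<b(u)$ and $k<c(u)$. So it suffices to prove $\eta(u)\geq2c(u)$. This is clear if $c(u)=0$. It also holds if $c(u)$ exceeds every listed $k$, since then
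$$\eta(u)\geq t+(a(u)+b(u)-t)\geq2c(u).$$

Assume first that $m$ is divisible by $8$ or by the square of an odd prime. Let $m'$ be $4$ times the product of the odd primes dividing $m$. A triple in $\Z_m$ with sum $0$ is then admissible as soon as its image is. Take the list $(i,t-1-i,0)$, $0\leq i<t$. Suppose that $(u,v,z')\in A_i\times B_{t-1-i}\times C_0$ is admissible, and choose $z\in C$ over $z'$. The map $x\mapsto-x-z$ is a bijection from the fibre over $u$ to the fibre over $v$, and $a(u)+b(v)>t$. So it sends some element of $A$ into $B$, contrary to freeness. Thus the list is as required, and every listed $k$ is $0$.

Otherwise, if $m>60$, we have $\Z_m=\Z_{m'}\times\Z_t$ with $t\geq7$ a prime. We claim that $(A_i,B_j,C_k)$ is free whenever $i+j+k\geq t$. Indeed, over an admissible triple in $A_i\times B_j\times C_k$, the fibres of $A,B,C$ are non-empty subsets of $\Z_t$ of total cardinality at least $t+3$. Remove $0$ from the largest one. The total is still at least $t+2$, so by the Cauchy--Davenport theorem the three sets contain elements with sum $0$. These elements are not all zero, so they give an admissible triple in $A\times B\times C$. This proves the claim. Now take the list
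$$(1,t-1,0),\quad(t-1,1,0),\quad(0,t-2,2),\quad(t-2,0,2),$$
$$(i,t-1-i,1)\quad\text{for }2\leq i\leq t-3.$$
If $c(u)=1$, then $\eta(u)\geq2$. If $c(u)=2$, then $\eta(u)\geq t-2\geq4$. Larger values of $c(u)$ exceed every listed $k$.
\end{proof}

\section{Symplectic groups}

Let $G=Sp_{2n}(q)$ with $q$ odd.

\begin{lemma}\label{sp-triples}
If $n$ is large, then $Y\subseteq\Z_n$ contains no admissible triple.
\end{lemma}
\begin{proof}
Otherwise, since $Y=-Y$, there are positive integers $x,y,z$ representing elements of $Y$ with $x+y+z=n$ and $\gcd(x,y,z)\mid2$. We construct $g$ with three blocks having pairwise coprime characteristic polynomials. The last two are $(y,1)^-$ and $(z,1)^-$, and the last is chosen by Lemma \ref{over}. The first is
\begin{itemize}
\item $(x,1)^-$, if $\gcd(x,y,z)=1$ and one of $x,y,z$ is even;
\item $(x,1)^+$, if $x,y,z$ are all odd;
\item $(x/2,2)^-$, if $\gcd(x,y,z)=2$; here we order the triple so that $x/2$ is odd.
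\end{itemize}
The last of these blocks is given by a scalar multiple of a transvection in $GU_2(q^{x/2})$.

In each case the three parameters $a_i$ have no common prime factor, and $\delta_i\neq(-1)^{a_i}$ for some $i$. So Lemma \ref{field} excludes case iii) of Lemma \ref{over}. An invariant non-degenerate subspace is a sum of blocks. A non-zero invariant totally singular subspace lies in the first block and has dimension $x$. By the definition of $Y$, case ii) is excluded, and no subgroup arising in case i) is conjugate to a component. So $g$ is not covered, a contradiction.
\end{proof}

The covering in the next lemma is modelled on a construction for symmetric groups in \cite[\S2]{em}, which is credited there in part to Mar\'oti.

\begin{lemma}\label{sp-upper}
We have $\gamma(G)\leq\lfloor n/2\rfloor+2$. If $n$ is even, then
$$\gamma(G)\leq n/4+O(n^{2/3}\varphi(n)^{1/3}).$$
\end{lemma}
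\begin{proof}
Let $H=GU_n(q)$ if $n$ is odd and $H=Sp_n(q^2)$ if $n$ is even. If $g$ lies in no $N_k$ with $1\leq k\leq n/2$, then $V$ is $V_1$, $V_{-1}$ or a single block. So $g$ lies in some $P_n$, unless $V$ is a block $(a,m)^-$ with $m$ odd. In that case $a\equiv n\pmod2$, and $g\in GU_m(q^a)$ lies in a conjugate of $H$. This gives the first bound.

Let $n$ be even and put $L=2(n/\varphi(n))^{1/3}$. Take the following components:
\begin{itemize}
\item[a)] $N_k$, for even $k\leq n/2$;
\item[b)] $P_n$, $H$, and $Sp_{2n/r}(q^r)$ for the primes $r\mid n$;
\item[c)] $P_j$, for $1\leq j\leq2n/L$;
\item[d)] $N_k$, for $0<k<n$ with $\gcd(k,n)<L^2$.
\end{itemize}
Elements with an eigenvalue $\pm1$ are covered by $P_1$, and elements with one block by b). If there are at least three blocks, then one block or a sum of two has even size, and a) applies.

Suppose that there are two blocks $(a_1,m_1)^{\delta_1}$ and $(a_2,m_2)^{\delta_2}$. If a prime $r$ divides $a_1$ and $a_2$, then $g$ lies in a conjugate of $Sp_{2n/r}(q^r)$. If $m_i\geq L$ for some $i$, then $g$ fixes a totally singular subspace of dimension $2a_i\leq2n/L$. Otherwise $\gcd(a_1m_1,n)=\gcd(a_1m_1,a_2m_2)$ divides $m_1m_2<L^2$, and d) applies.

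Each value of $\gcd(k,n)$ is taken by at most $\varphi(n)$ integers $k\leq n$. So the number of components is at most $n/4+O(\log n+n/L+L^2\varphi(n))$, as required.
\end{proof}

\begin{prop}\label{sp}
Let $G=Sp_{2n}(q)$ with $q$ odd.
\begin{itemize}
\item[i)] We have $n/4-O(n^{3/4})\leq\gamma(G)\leq n/2+2$.
\item[ii)] If $n$ runs through even integers with $\varphi(n)/n\to0$, for instance the products of the first primes, then $\gamma(G)\sim n/4$.
\item[iii)] If $n$ is a large prime, then $\gamma(G)\geq(n+1)/2$, and $\gamma(G)=(n+3)/2$ if $n\neq p$.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma \ref{sp-triples} and Theorem \ref{additive}, $|Y|\leq n/2$ for large $n$. So i) and ii) follow from \eqref{count} and Lemma \ref{sp-upper}.

For iii), let $1\leq k<n/2$. Apply Lemma \ref{over} with $U$ of size $n-k$ and sign $-$, and with $g'$ a Singer cycle of $Sp_{2k}(q)$. The only non-zero proper invariant subspaces are $U$ and $U'$. Case ii) cannot occur, as $U$ has size greater than $n/2$. Case iii) cannot occur by Lemma \ref{field}, as $k$ and $n-k$ are coprime and not both odd. So every covering with maximal components contains $N_k$.

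Taking $U=V$ with sign $-$, we get an irreducible element. It forces a further component $M\in\C_3$, with $r\in\{2,n\}$.

Finally let $n\neq p$, and let $u\in G$ be unipotent with one Jordan block. It lies in no $N_k$. If it lay in a conjugate of $M$, it would centralize the field $E$, because $p\neq r$. This is impossible, since its centralizer in $\mathrm{End}_F(V)$ is a local ring with residue field $F$. Hence $\gamma(G)\geq(n+3)/2$, and Lemma \ref{sp-upper} gives equality.
\end{proof}

\section{Linear and unitary groups}

For the linear groups the upper bounds we need are known. By \cite[Theorems 1.1 and 1.3]{bm} and the bound quoted in the Introduction, $\gamma(SL_n(q))\leq(n+1)/2$, with equality if $n$ is an odd prime, and $\gamma(SL_n(q))\leq n/6+2$ if $6\mid n$.

\begin{lemma}\label{su-upper}
Let $G=SU_n(q)$. If $n$ is even, then $\gamma(G)\leq\lceil n/4\rceil+1$. If $n$ is odd, then $\gamma(G)\leq(n+3)/2$, and $\gamma(G)\leq(n+1)/2$ if moreover $3\nmid n$.
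\end{lemma}
\begin{proof}
A block of even size has an invariant totally singular subspace of half its dimension. So for even $n$, the subgroup $P_{n/2}$ and the $N_k$ with $k\leq n/2$ odd form a covering.

For odd $n$, take the $N_k$ with $k\leq n/3$ odd, the $P_j$ with $1\leq j\leq n/3$, and a Singer subgroup. These are $(n+1)/2$ subgroups, or one more if $3\mid n$. If $g$ has no block of odd size at most $n/3$, then it has exactly one block of odd size, say $k$. If $k<n$, then $g$ lies in some $P_{(n-k)/2}$, where $(n-k)/2<n/3$. If $k=n$, then $V$ is a block $(a,m)^-$ with $m$ odd. Either $m\geq3$ and $g$ lies in some $P_a$ with $a\leq n/3$, or $g$ is irreducible and lies in a Singer subgroup.
\end{proof}

\begin{prop}\label{su}
Let $G=SL_n(q)$ or $SU_n(q)$.
\begin{itemize}
\item[i)] We have $n/6-O(n^{3/4})\leq\gamma(G)\leq(n+3)/2$. If $n$ is odd, then $\gamma(G)\geq n/4-O(n^{3/4})$.
\item[ii)] The lower limit of $\gamma(SL_n(q))/n$ is $1/6$.
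\item[iii)] If $n$ is a large prime, then $\gamma(SU_n(q))=(n+1)/2$. If $n$ is a large power of $2$, then $\gamma(SU_n(q))=n/4+1$.
\end{itemize}
\end{prop}
\begin{proof}
For large $n$, Lemmas \ref{labels} and \ref{em} give $|Y|\leq2n/3$. For odd $n$ an admissible triple generates $\Z_n$, so Theorem \ref{additive} gives $|Y|\leq n/2$. Now i) and ii) follow from \eqref{count} and the upper bounds above.

For iii) we only need the lower bounds. Let $1\leq k<n/2$, with $k$ odd if $n$ is a power of $2$. Apply Lemma \ref{over} with $U$ of size $n-k$. Let $g'$ be a generator of the torus of Table \ref{tori} for size $k$, which gives a simple block, except that for $k=2$ we let $g'$ be a transvection.

At most one of the two blocks has even size, and $U$ has size greater than $n/2$, so case ii) is impossible. Case iii) is impossible by Lemma \ref{field}, as $\gcd(k,n)=1$. Every non-zero proper invariant subspace which is non-degenerate or totally singular has label $\pm k$. Hence some component carries $\pm k$, and this accounts for $(n-1)/2$, respectively $n/4$, reducible components.

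Now take $U=V$. The resulting element is irreducible if $n$ is odd, and its only non-zero proper invariant subspaces have label $0$ if $n$ is even. So it needs one more component.
\end{proof}

\section{Orthogonal groups in odd dimension}\label{s:odd}

Here a well-known property of odd-dimensional rotations shows that the bound of \cite{blw} is exact.

\begin{prop}\label{odd}
If $n\geq5$ and $q$ is odd, then $\gamma(\Omega_{2n+1}(q))=3$.
\end{prop}
\begin{proof}
An element of $SO_{2n+1}(q)$ has determinant $1$ and a spectrum closed under inversion, so it has the eigenvalue $1$. The group $\Omega_{2n+1}(q)$ has three orbits on $1$-spaces, and the three stabilizers form a normal covering. Two components do not suffice, by the Main Theorem of \cite{blw}.
\end{proof}

\section{Orthogonal groups with Witt defect $0$}

Let $G=\Omega^+_{2n}(q)$, so that $\Gamma=\Z_n\times\{\pm\}$. In this section and the next, observe that the spaces $V_{\pm1}$ of an element of $G$ have even dimension. For odd $q$ this is because the determinant is $1$, and for even $q$ because the polar form is alternating.

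\begin{lemma}\label{plus-upper}
We have $\gamma(G)\leq n/2+2$, and $\gamma(G)\leq(n+1)/2$ if $n$ is odd.
\end{lemma}
\begin{proof}
Suppose that $g$ lies in no $N^-_k$ with $1\leq k\leq n/2$. Then $V_{\pm1}$ and all the blocks have plus type. Each block has an invariant totally singular subspace of half its dimension.

On $V_{\pm1}$, the map $\pm g$ is a $p$-element which preserves both families of maximal totally singular subspaces. For $p=2$ this holds because the blocks have trivial Dickson invariant. Each family has cardinality prime to $p$, so $g$ fixes one of its members. Hence $g$ lies in some $P_n$, and the first bound follows.

If $n$ is odd, two complementary maximal totally singular subspaces lie in different families. So the two classes $P_n$ have representatives with a common Levi complement. Harish-Chandra induction does not depend on the parabolic subgroup \cite[Chapter 6]{dm}. The two classes therefore afford the same permutation character and cover the same elements, and one of them can be omitted.
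\end{proof}

\begin{prop}\label{plus}
Let $G=\Omega^+_{2n}(q)$.
\begin{itemize}
\item[i)] We have $n/4-O(n^{3/4})\leq\gamma(G)\leq n/2+2$. If $n$ is odd, then $\gamma(G)\geq n/3-O(n^{3/4})$.
\item[ii)] If $n$ is a large prime, then $\gamma(G)=(n+1)/2$.
\end{itemize}
\end{prop}
\begin{proof}
Let $n$ be large. If $n$ is odd, then $\Gamma$ is cyclic of order $2n$, and Lemmas \ref{labels} and \ref{em} give $|\Gamma|-|Y|\geq2n/3$.

If $n$ is even, we adapt the proof of Lemma \ref{em} in \cite{em}. Consider the $n$ triples
$$(x,+),\quad(x+h,-),\quad(-2x-h,-),\qquad x\in\Z_n\text{ odd},\ h\in\{2,4\}.$$
Each has sum $0$. Each generates $\Gamma$, since its first two members lie in no common subgroup of prime index. By Lemma \ref{labels}, each therefore has a member outside $Y$. Every element of odd size occurs in exactly two triples. So does every $(z,-)$ with $z$ even: once for each $h$ if $n/2$ is odd, and twice for just one $h$ if $n/2$ is even. Hence $|\Gamma|-|Y|\geq n/2$. Now i) follows from \eqref{count} and Lemma \ref{plus-upper}.

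For ii), argue as in Proposition \ref{sp} iii), taking for $g'$ a Singer cycle of $O^-_{2k}(q)$. This shows that every covering with maximal components contains $N_k^-$ for $1\leq k<n/2$. The element given by Lemma \ref{over} for $U=V$ lies in none of these subgroups. So $\gamma(G)\geq(n+1)/2$, and Lemma \ref{plus-upper} gives equality.
\end{proof}

\section{Orthogonal groups with Witt defect $1$}

Let $G=\Omega^-_{2n}(q)$. Here $\Gamma$ is cyclic of order $2n$, generated by $(1,+)$. If $W$ is non-degenerate of even dimension, exactly one of $W$ and $W^\perp$ has plus type. An $O^-_{2n}(q)$-class of subgroups of $G$ splits into at most four $G$-classes.

\begin{lemma}\label{minus-upper}
We have $\gamma(G)\leq n+4$ and $\gamma(G)\leq n/2+O(n^{2/3}\varphi(n)^{1/3})$.
\end{lemma}
\begin{proof}
If $g$ lies in no $N^+_k$ with $1\leq k\leq n-1$, then $V$ is $V_1$, $V_{-1}$ or a block $(a,m)^-$ with $m$ odd. In the first two cases $\pm g$ is a $p$-element, so $g$ lies in some $P_1$. In the third case $g$ lies in a subgroup $GU_n(q)$ if $n$ is odd, and in a subgroup $O^-_n(q^2)$ if $n$ is even. These account for at most four classes, and the first bound follows.

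For the second bound, take $L$ as in Lemma \ref{sp-upper}. Take as components the $N_k^+$ with $k$ even, the stabilizers of $1$-spaces, the four or fewer classes just used, the intersections with $G$ of the subgroups $O^-_{2n/r}(q^r)$ for primes $r\mid n$, the $P_j$ with $j\leq2n/L$ and $j<n$, and the $N_k^{\pm}$ with $\gcd(k,n)<L^2$.

Elements with an eigenvalue $\pm1$ or with one block are clearly covered. Those with two blocks are covered exactly as in Lemma \ref{sp-upper}. If there are at least three blocks, then one block or a sum of two has its label in $2\Gamma$. This subspace or its orthogonal complement then has plus type and even size. Counting as in Lemma \ref{sp-upper} gives the bound.
\end{proof}

\begin{prop}\label{minus}
Let $G=\Omega^-_{2n}(q)$.
\begin{itemize}
\item[i)] We have $n/3-O(n^{3/4})\leq\gamma(G)\leq n+4$.
\item[ii)] If $\varphi(n)/n\to0$, then $\gamma(G)\leq(1/2+o(1))n$.
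\item[iii)] If $n$ is prime, then $\gamma(G)\geq n/2-O(n^{3/4})$.
\end{itemize}
\end{prop}
\begin{proof}
The upper bounds are Lemma \ref{minus-upper}. For large $n$, Lemmas \ref{labels} and \ref{em} give $|Y|\leq4n/3$, and i) follows from \eqref{count}. Lemma \ref{labels}, applied to the pairs $y,-y$, shows that $Y$ contains no generator of $\Gamma$. If $n$ is prime there are $n-1$ generators, so \eqref{count} gives iii).
\end{proof}

\end{document}
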